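\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\Rb}{\overline{\R}{}^n}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs of the index bundle criteria]
{Bifurcation of Fredholm maps;\\ Short proofs of the index bundle criteria}
\author{Claude}
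\date{Autonomous unpublished manuscript}

\begin{abstract}
Pejsachowicz proved that a family of $C^1$-Fredholm maps, whose linearization
along a trivial branch is invertible at some point, has a bifurcation point if
its index bundle has nonzero image under the $J$-homomorphism. He refined this to
a formula involving the multiplicity of the trivial solution, and he derived a
divisibility criterion for nonlinear elliptic boundary value problems. We give
short proofs of these three theorems under their original hypotheses. One
contraction performs the reduction to finite dimensions. One polynomial identity
proves the required case of Adams' mod $k$ Dold theorem. Bott periodicity and one
explicit operator replace the Atiyah--Singer family index theorem and Fedosov's
formula for the index bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{INTRODUCTION AND STATEMENTS OF THE MAIN RESULTS}

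\subsection{Introduction}

The aim of this paper is to shorten the path that leads from the index bundle of
a family of linear Fredholm operators to the existence of bifurcating solutions
of nonlinear equations.

Suppose that the equations $f_\la(x)=0$ have the solution $x=0$ for every value
of the parameter $\la$. One would like to see from the operators $Df_\la(0)$
alone that other solutions accumulate at this branch. Near an isolated parameter
at which $Df_\la(0)$ is singular, Alexander \cite{Al} and Ize \cite{Iz} obtained
such a criterion from Whitehead's $J$-homomorphism. Pejsachowicz \cite{Pe1} found
a criterion which assumes nothing of the kind about the singular set and uses the
topology of the parameter space instead. It has since served to estimate the size
of the set of bifurcation points \cite{Pe2,Wa2}, and it has been applied to
further boundary value problems \cite{Pe3} and adapted to discrete dynamical
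systems \cite{SW1}. Related Krasnosel'skii type theorems are proved in
\cite{SW2}.

We have three goals.

\smallskip
1) We prove the abstract criterion, Theorem 1.2.1 of \cite{Pe1}, from the
contraction principle and Dold's classical theorem on fiber homotopy
equivalences. The contraction acts on one fixed ball for all parameters. No
family of submanifolds is constructed, and no local inverses have to be patched.

\smallskip
2) We prove its refinement, the \emph{main formula}, Theorem 2.4.1 of \cite{Pe1}.
The original argument uses the homotopy variation and the reduction property of
the base point degree, the relation between parity and the first Stiefel--Whitney
class, and Adams' mod $k$ Dold theorem. We assume none of these. The multiplicity
is read off from its definition, and the case of Adams' theorem that is needed
comes down to the identity
\[
(1+c)^{d-1}\bigl(d-(d-1)(1+c)\bigr)=1\qquad\text{if } c^2=0 .
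\]

3) We prove the criterion for elliptic boundary value problems, Theorem 1.4.1 of
\cite{Pe1}. Its original proof uses a local index of bifurcation built on
Kuiper's theorem, a parametrized Agranovich reduction, the Atiyah--Singer theorem
for families and Fedosov's formula. Here a cut-off function replaces the local
index, and composition with a Green operator moves the problem to $\R^n$. We then
compute the index bundle without quoting any index theorem.

\smallskip
The paper is arranged as follows. The results in 1) and 2) are stated in
subsection \ref{s:abs} and proved in section \ref{S:abs}. The result in 3) is
stated in subsection \ref{s:ell} and proved in section \ref{S:ell}. Subsection
\ref{s:com} explains where the ideas come from. The classical theorems that we
quote are stated in two appendices. No result of \cite{Pe1} is used.

\subsection{The index bundle and bifurcation}\label{s:abs}

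Let $X,Y$ be real Banach spaces, $O\subset X$ an open neighborhood of $0$, and
$\Lambda$ a finite connected CW-complex. A continuous map
$f\colon\Lambda\times O\to Y$ is a \emph{family of $C^1$-Fredholm maps} if each
$f_\la=f(\la,\cdot)$ is differentiable and $(\la,x)\mapsto Df_\la(x)$ is a norm
continuous map into the Fredholm operators of index $0$. We always assume
$f_\la(0)=0$ and put $L_\la=Df_\la(0)$. A parameter $\la_*$ is a
\emph{bifurcation point} if $(\la_*,0)$ lies in the closure of
$\{(\la,x): f_\la(x)=0,\ x\ne0\}$.

By compactness there is a finite dimensional subspace $V\subset Y$ with
\begin{equation}\label{trans}
\im L_\la+V=Y\qquad\text{for all }\la\in\Lambda .
\end{equation}
The spaces $E_\la=L_\la^{-1}(V)$ form a vector bundle $E$ of rank $\dim V$. The
\emph{index bundle} is $\Ind L=[E]-[\Lambda\times V]\in\widetilde{KO}(\Lambda)$.
The group $J(\Lambda)$ is the quotient of $\widetilde{KO}(\Lambda)$ by the
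differences of bundles whose sphere bundles are stably fiber homotopy equivalent,
and $J$ denotes the quotient map.

\begin{theorem}[Pejsachowicz]\label{A}
Let $f$ be a family of $C^1$-Fredholm maps as above. If $L_\nu$ is invertible for
some $\nu\in\Lambda$ and $J(\Ind L)\neq0$, then $f$ has a bifurcation point.
\end{theorem}

In the main formula, invertibility of $L_\nu$ is relaxed to a condition on the
multiplicity $\mult(f_\nu,0)$, whose definition is recalled in subsection
\ref{s:mult}.

\begin{theorem}[Pejsachowicz]\label{B}
Suppose that, for some $\delta>0$, we have $f_\la(x)\neq0$ whenever
$\la\in\Lambda$ and $0<\|x\|\le\delta$. Then $k=|\mult(f_\nu,0)|$ is independent
of $\nu$. If $k\ne0$, then
\begin{itemize}
\item[i)] $w_1(\Ind L)=0$;
\item[ii)] $k^iJ(\Ind L)=0$ for some $i\in\mathbb N$.
\end{itemize}
\end{theorem}

\subsection{Bifurcation for nonlinear elliptic boundary value problems}
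\label{s:ell}

Let $\Omega\subset\R^n$ be a bounded open set with smooth boundary. For
$\la\in\R^q$ and $u\colon\bar\Omega\to\R^m$ consider
\begin{equation}\label{bvp}
\begin{cases}
\cF(\la,x,u,\dots,D^ku)=0&\text{in }\Omega,\\
\cG^i(\la,x,u,\dots,D^{k_i}u)=0&\text{on }\partial\Omega,\quad 1\le i\le r.
\end{cases}
\end{equation}
Here $k_i<k$. The $\R^m$-valued function $\cF$ and the real functions $\cG^i$ are
smooth for $x\in\bar\Omega$ and vanish when the jet of $u$ is zero. Write the
linearization at $u=0$ as $(\cL_\la,\cB_\la)$, where
$\cL_\la=\sum_{|\alpha|\le k}a_\alpha(\la,x)D^\alpha$ and $D_j=-i\partial_j$. The
hypotheses are the following.

\begin{itemize}
\item[$H_1$)] Each $(\cL_\la,\cB_\la)$ is an elliptic boundary value problem
(Appendix B).
\item[$H_2$)] Its coefficients extend smoothly to $S^q\times\bar\Omega$, where
$S^q=\R^q\cup\{\infty\}$. The problem $(\cL_\infty,\cB_\infty)$ is elliptic and
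uniquely solvable for all smooth data.
\item[$H_3$)] The leading coefficients of $\cB_\la$ do not depend on $\la$. Those
of $\cL_\la$ do not depend on $\la$ for $x$ outside a compact set
$K\subset\Omega$.
\end{itemize}

Let $p_\la(x,\xi)=\sum_{|\alpha|=k}a_\alpha(\la,x)\xi^\alpha$. Put
$\sigma_\la=p_\la p_\infty^{-1}$ for $x\in\Omega$, $\xi\ne0$, and $\sigma_\la=I$
for $x\notin K$. This defines a smooth map
$\sigma\colon S^q\times(\R^{2n}\setminus(K\times\{0\}))\to GL(m;\C)$. For even
$q$ and $j=n+q/2$, its degree is
\begin{equation}\label{deg}
d(\sigma)=\frac{(j-1)!}{(2\pi i)^j(2j-1)!}
\int_{S^q\times S^{2n-1}}\tr(\sigma^{-1}d\sigma)^{2j-1},
\end{equation}
where $S^{2n-1}$ is a large sphere centered at $0\in\R^{2n}$.

For even $t>0$ let $\mathsf m(t)=2\prod p^{1+\nu_p(t)}$. The product runs over
the primes $p$ with $p-1\mid t$, and $\nu_p(t)$ is the exponent of $p$ in $t$.
Put $\mathsf n(q)=\mathsf m(q/2)$ if $q\equiv0\bmod 8$, and
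$\mathsf n(q)=2\mathsf m(q/2)$ if $q\equiv4\bmod8$.

\begin{theorem}[Pejsachowicz]\label{C}
Assume $H_1$, $H_2$, $H_3$ and $q\equiv0,4\bmod8$. If $\mathsf n(q)$ does not
divide $d(\sigma)$, then there are $\la_*\in\R^q$ and smooth solutions
$(\la_j,u_j)$ of \eqref{bvp} such that $u_j\neq0$, $\la_j\to\la_*$ and
$u_j\to0$ in $C^\infty(\bar\Omega;\R^m)$.
\end{theorem}

\subsection{Comments}\label{s:com}

a) The plan of producing a map from the sphere bundle of $E$ to a trivial sphere
bundle is that of \cite{Pe1}. Skiba and Waterstraat \cite{SW1} follow it, in
their setting, directly to Dold's theorem. This is the closest earlier argument
to our proof of Theorem \ref{A}. What we change is the reduction, which we write
in the form introduced by Kuranishi \cite{Ku}. The larger savings are in Theorems
\ref{B} and \ref{C}.

b) Proposition \ref{modk} is due to Adams \cite{Ad1}, as is the idea of removing
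obstructions by passing to multiples of the bundle. Products and nilpotence in
twisted stable cohomotopy are used for the motivic version of his theorem in
\cite{AERY}. Stable cohomotopy was applied to bifurcation by Bartsch \cite{Ba}.
Our contribution is the closed formula \eqref{w}, which does the inductive step
at once. We have not seen it elsewhere.

c) Lemma \ref{op} goes back to Cordes and Herman \cite{CH}, and we prove it by
the resolvent argument of Baaj and Julg \cite{BJ}. The operator in Lemma
\ref{one} is Witten's deformed de Rham operator \cite{Wi}. It is a familiar
principle that Bott periodicity reduces an index formula to one example; see
\cite{At1,BE}. Proposition \ref{red} does the job of the Agranovich reduction in
\cite{Pe1}. Working in $L^2$, where functions extend by zero, is what makes it
short.

d) We claim no new bifurcation criterion. The local index of \cite{Pe1} and the
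theorem on multiple bifurcation points given there are neither used nor reproved.
Like the original, our proof of Theorem \ref{C} relies on Bott's theorems, on the
known lower bound for the order of $J(S^q)$, and on standard elliptic theory.

\section{THE INDEX BUNDLE AND BIFURCATION}\label{S:abs}

\subsection{The reduction}\label{s:red}

Fix a subspace $V\neq0$ satisfying \eqref{trans}. Let $Q$ be a bounded projection
of $Y$ with kernel $V$, and let $Z=\im Q$. Each $QL_\la\colon X\to Z$ is onto and
has the finite dimensional kernel $E_\la$, so it has a bounded right inverse. If
$R$ is a right inverse at one parameter, then $R(QL_\la R)^{-1}$ is one at all
nearby parameters. Right inverses form a convex set. Hence a partition of unity
gives a continuous family $R_\la\colon Z\to X$ with $QL_\la R_\la=I$.

Let $B_\delta$ be the closed ball of radius $\delta$ about $0$ in $X$.

\begin{lemma}\label{psi}
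For every small $\delta>0$ there is a continuous map
$\psi\colon\Lambda\times B_{\delta/2}\to B_\delta$ such that
\begin{equation}\label{normal}
Qf_\la(\psi_\la(y))=QL_\la y .
\end{equation}
Each $\psi_\la$ vanishes exactly at $0$, is $C^1$ near $0$, and has
$D\psi_\la(0)=I$.
\end{lemma}

\begin{proof}
The maps $T_\la=R_\la Q(f_\la-L_\la)$ satisfy $T_\la(0)=0$ and $DT_\la(0)=0$.
Since $\Lambda$ is compact, $\|DT_\la\|\le1/2$ on $B_\delta$ for all $\la$ when
$\delta$ is small. For $y\in B_{\delta/2}$ the map $x\mapsto y-T_\la(x)$ is then
a contraction of $B_\delta$ with constant $1/2$. Its fixed point $\psi_\la(y)$ is
continuous in $(\la,y)$ and is the only solution in $B_\delta$ of
\[
x+R_\la Q\bigl(f_\la(x)-L_\la x\bigr)=y .
\]
Applying $QL_\la$ gives \eqref{normal}. The other assertions hold because
$\psi_\la$ is the local inverse of $I+T_\la$.
\end{proof}

For $e\in E_\la\cap B_{\delta/2}$ the right hand side of \eqref{normal} vanishes.
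Therefore
\[
g_\la(e)=f_\la(\psi_\la(e))\in V,\qquad Dg_\la(0)=L_\la|_{E_\la}.
\]
Suppose that $f_\la(x)\neq0$ for all $\la$ and $0<\|x\|\le\delta$. Then $g_\la$
vanishes only at $0$. Choose Euclidean metrics on $E$ and $V$. For small
$\varepsilon>0$ we obtain a map of sphere bundles
\begin{equation}\label{gbar}
\bar g\colon S(E)\to\Lambda\times S(V),\qquad
\bar g_\la(e)=g_\la(\varepsilon e)/|g_\la(\varepsilon e)| .
\end{equation}
The degree of $\bar g_\la$ in reduced homology is the local Brouwer degree of
$g_\la$ at $0$. In a local trivialization of $E$ it is locally constant. As
$\Lambda$ is connected, $|\deg\bar g_\la|$ does not depend on $\la$.

\subsection{Proof of Theorem \ref{A}}

Suppose that there is no bifurcation point. By compactness, $f$ has only trivial
zeros in $\Lambda\times B_\delta$ for small $\delta$, so the map \eqref{gbar} is
defined. Since $Dg_\nu(0)=L_\nu\colon E_\nu\to V$ is an isomorphism, $\bar g$ has
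degree $\pm1$ on one fiber, and hence on all. By Dold's theorem (A2), $\bar g$ is
a fiber homotopy equivalence. Thus $J(\Ind L)=0$, contrary to the hypothesis.
\qed

\subsection{The multiplicity}\label{s:mult}

The multiplicity of an isolated zero is its base point degree \cite{PR}, and its
absolute value is defined as follows. Take a small ball $W$ about $0$ such that
$f_\nu$ is proper on $\bar W$ and has no other zero there. Take a regular value
$v$ of $f_\nu|_W$ close to $0$, and let $x_1,\dots,x_l$ be its preimages in $W$.
Then $|\mult(f_\nu,0)|=|\sum_i\epsilon_i|$, where $\epsilon_i=\pm1$ is the parity
of $Df_\nu$ along any path in $W$ from $x_1$ to $x_i$. The empty sum is zero.

We use two facts which are immediate from the definition of parity by
parametrices \cite{FP}. Parity is unchanged by composition with a path of
isomorphisms. For a path $I+K_t$ with invertible ends and $\im K_t\subset V$, it
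is the product of the signs of $\det(I+K_t)|_V$ at the two ends.

\begin{lemma}\label{mult}
Under the hypothesis of Theorem \ref{B}, $|\mult(f_\nu,0)|=|\deg\bar g_\nu|$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\iota\colon V\to E_\nu$. Since $X=E_\nu\oplus R_\nu Z$,
the operator $M=\iota(I-Q)+R_\nu Q\colon Y\to X$ is an isomorphism, and
$QL_\nu M=Q$. Thus $\psi_\nu M$ is a $C^1$ chart from a small ball $U\subset Y$
onto a neighborhood of $0$ in $W$. By \eqref{normal}, the map
$F=f_\nu\psi_\nu M$ satisfies
\[
QF(y)=Qy,\qquad F|_{U\cap V}=g_\nu\iota .
\]
In particular $F-I$ takes its values in $V$.

By Sard's theorem, $g_\nu\iota$ has a regular value $v\in V$ as close to $0$ as
we like. By properness we may assume that all its preimages under $f_\nu$ in $W$
lie in the chart. Every solution of $F(y)=v$ lies in $V$. There $DF(y)$ is
invertible, because $DF(y)-I$ has range in $V$ and $DF(y)|_V$ is invertible.
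Hence $v$ is a regular value of $f_\nu|_W$. The parity of $DF$ between two
solutions is the product of the signs of the Jacobians of $g_\nu\iota$ at these
points. So $\sum_i\epsilon_i$ is, up to sign, the sum that defines the Brouwer
degree of $g_\nu\iota$.
\end{proof}

\subsection{From degree $k$ to degree one}

Let $E$ be an oriented vector bundle of rank $n$ over a finite complex $A$, and
let $E_\la^+$ be the one-point compactification of $E_\la$. Denote by
$\omega(A,E)$ the abelian group of homotopy classes of continuous families of
pointed maps
\[
S^l\wedge E_\la^+\to S^l\wedge S^n,\qquad\la\in A,
\]
in the limit $l\to\infty$. This is the $n$-th reduced stable cohomotopy group of
the Thom space of $E$. The fiberwise smash product gives a product
$\omega(A,E)\times\omega(A,E')\to\omega(A,E\oplus E')$. Sums and products commute
with pullback, and the degree on a fiber is additive and multiplicative. We write
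$NE$ for the sum of $N$ copies of $E$, and we need two elementary facts.

\begin{itemize}
\item[(a)] An oriented trivialization of $E$ identifies each $\omega(A,NE)$ with
the stable cohomotopy ring $\pi^0_s(A_+)$, preserving products and degrees. For a
disk this ring is $\Z$. For $A=S^{r-1}$ with $r\ge2$, every element $c$ of degree
zero has $c^2=0$. Indeed, $c$ is a reduced class, and the diagonal
$S^{r-1}\to S^{r-1}\wedge S^{r-1}$ is null-homotopic.
\item[(b)] Let $E$ be defined over $A\cup D^r$. A class over $A$ extends to
$A\cup D^r$ if its pullback to $S^{r-1}$ extends to $D^r$. This is the homotopy
extension property.
\end{itemize}

\begin{proposition}\label{modk}
Let $E$ be an oriented bundle of rank $n$ over $\Lambda$, and let
$\bar g\colon S(E)\to\Lambda\times S^{n-1}$ be a fiber map of degree $k\geq1$ on
every fiber. Then $N\cdot J([E]-[\Lambda\times\R^n])=0$ for some power $N$ of
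$k$.
\end{proposition}

\begin{proof}
The fiberwise suspension of $\bar g$ defines a class $g\in\omega(\Lambda,E)$ of
degree $k$. Start with the $1$-skeleton and attach the other cells one at a time,
in order of dimension. We claim that over each subcomplex $A$ so obtained there
is a class $u\in\omega(A,NE)$ of degree $1$, with $N$ a power of $k$.

Over the $1$-skeleton the oriented bundle $E$ is trivial, and we take $N=1$.
Suppose that $u$ is given over $A$, and attach a cell $D^r$ with $r\ge2$. The
class $v=g^N\in\omega(\Lambda,NE)$ has degree $d=k^N$. Put
\begin{equation}\label{w}
w=u^{d-1}\bigl(v|_A-(d-1)u\bigr)\in\omega(A,dNE).
\end{equation}
Its degree is $d-(d-1)=1$. Choose an oriented trivialization of the pullback of
$E$ to $D^r$, and pull all classes back to $S^{r-1}$. By (a), $u$ becomes $1+c$
with $c^2=0$. The class $v$ becomes the integer $d$, because it extends over the
disk. Hence $w$ becomes
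\[
(1+c)^{d-1}\bigl(d-(d-1)(1+c)\bigr)
=\bigl(1+(d-1)c\bigr)\bigl(1-(d-1)c\bigr)=1 .
\]
By (b), $w$ extends over the new cell. Since $dN$ is a power of $k$, the claim
follows.

For $A=\Lambda$, the class $u$ is represented by a fiber map of degree $1$ from
$S(NE\oplus\R^{l+1})$ to $\Lambda\times S^{Nn+l}$. By (A2) this map is a fiber
homotopy equivalence.
\end{proof}

\subsection{Proof of the main formula}

By Lemma \ref{mult}, $k=|\deg\bar g_\nu|$, and this number is independent of
$\nu$. Let $k\neq0$. Orient $V$, and give each $E_\la$ the orientation for which
$\bar g_\la$ has degree $+k$. These orientations vary continuously, since the
degree is locally constant in local trivializations. Thus
$w_1(\Ind L)=w_1(E)=0$, which is i). Proposition \ref{modk} now gives ii), and
Theorem \ref{B} is proved. \qed

\section{BIFURCATION FOR NONLINEAR ELLIPTIC BOUNDARY VALUE PROBLEMS}
\label{S:ell}

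We first compute the index bundle for a class of families of operators on
$L^2(\R^n)$. We then show that the linearization of \eqref{bvp} has the index
bundle of such a family, and apply Theorem \ref{A}.

\subsection{Symbols on the sphere at infinity}

Put $\jb x=(1+|x|^2)^{1/2}$. Let $\Rb$ be the compactification of $\R^n$ which
$x\mapsto x/\jb x$ identifies with the closed unit ball. The boundary
\[
\Gamma=(\Rb\times\Rb)\setminus\R^{2n}
\]
is a sphere of dimension $2n-1$. For $a,b\in C(\Rb)$, write $a(x)$ for the
multiplication operator and $b(D)$ for the Fourier multiplier on $L^2(\R^n)$. Let
$\mathcal Q$ be the algebra of bounded operators on this space modulo compact
ones.

\begin{lemma}\label{op}
There is a unital $*$-homomorphism $\Op\colon C(\Gamma)\to\mathcal Q$ which sends
the restriction of $a(x)b(\xi)$ to the class of $a(x)b(D)$.
\end{lemma}

\begin{proof}
The operator $a(x)b(D)$ is Hilbert--Schmidt if $a,b$ have compact support in
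$\R^n$. Hence it is compact for $a,b\in C_0(\R^n)$.

Next, $[a(x),b(D)]$ is compact for all $a,b\in C(\Rb)$. By the
Stone--Weierstrass theorem it suffices to take $a=x_i/\jb x$ and
$b=\xi_l/\jb\xi$. Put $a_j=[D_j,a]\in C_0(\R^n)$ and $r_t=(t^2+\jb D^2)^{-1}$.
From $\jb D^{-1}=\frac2\pi\int_0^\infty r_t\,dt$ we get
\[
[a,D_l\jb D^{-1}]=-a_l\jb D^{-1}
+\frac2\pi\int_0^\infty\sum_jD_lr_t\,(D_ja_j+a_jD_j)\,r_t\,dt .
\]
The first term and the integrand are compact by the preceding paragraph, and the
integrand has norm $O((1+t^2)^{-1})$. So the commutator is compact.

The two commuting $*$-homomorphisms $C(\Rb)\to\mathcal Q$ therefore combine to
one on $C(\Rb\times\Rb)$. It vanishes on $C_0(\R^{2n})$, and so it descends to
$C(\Gamma)$.
\end{proof}

We apply $\Op$ to matrices entrywise, and call $\tau$ a \emph{symbol} of any
operator in the class $\Op(\tau)$. If
$\tau\colon\Lambda\times\Gamma\to GL(N;\C)$ is continuous, the classes
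$\Op(\tau_\la)$ are invertible. By (A1) they lift to a continuous family of
Fredholm operators, whose index bundle $\Ind\tau\in K(\Lambda)$ is independent of
the lift. It is homotopy invariant, and additive for direct sums and products.

\begin{lemma}\label{one}
Some continuous map $\beta\colon\Gamma\to GL(2^{n-1};\C)$ is the symbol of an
operator of index $1$.
\end{lemma}

\begin{proof}
Let $\varphi(x)=\jb x$ and $\nabla_j=\partial_j+\partial_j\varphi$. Let $e_j$ be
exterior multiplication by the $j$-th basis vector on $\bigwedge\C^n$. On
$H^1(\R^n;\bigwedge\C^n)$ consider
\[
\cD=\sum_j(e_j\nabla_j+e_j^*\nabla_j^*).
\]
It is a bounded symmetric perturbation of $d+d^*$, hence self-adjoint, and it
exchanges even and odd forms. We have $e_je_l^*+e_l^*e_j=\delta_{jl}$,
$[\nabla_j,\nabla_l]=0$ and $[\nabla_j,\nabla_l^*]=2\partial_j\partial_l\varphi$.
These relations give, first for test functions and then on $H^1$,
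\[
\|\cD u\|^2=\sum_j\|\nabla_ju\|^2
+2\int\sum_{j,l}\partial_j\partial_l\varphi\;(e_l^*u,e_j^*u)\,dx .
\]
The Hessian of $\varphi$ is positive definite at every point. So $\cD u=0$ if and
only if $e_j^*u=0$ and $\nabla_ju=0$ for all $j$. This says that $u$ is a
constant multiple of the $0$-form $\exp(-\varphi)$, which belongs to $H^1$.

Let $T$ be $\cD\jb D^{-1}$, acting from even to odd $L^2$-forms. Then
$\dim\ker T=1$ and $(\im T)^\perp=0$. A symbol of $T$ is
\[
\beta=\sum_j(z_je_j+\bar z_je_j^*),\qquad
z=\frac{i\xi+x/\jb x}{\jb\xi},
\]
viewed as a map from even to odd forms. Since
$\beta^*\beta=|z|^2=1-\jb x^{-2}\jb\xi^{-2}$, it is unitary on $\Gamma$. Thus $T$
is Fredholm of index $1$.
\end{proof}

\subsection{Families parametrized by a sphere}

Let $q$ be even, let $b_q$ generate $\widetilde K(S^q)\cong\Z$, and fix
$\gamma_0\in\Gamma$. Call $\tau\colon S^q\times\Gamma\to GL(N;\C)$ \emph{based}
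if it equals $I$ on $\{\infty\}\times\Gamma$ and on $S^q\times\{\gamma_0\}$. A
based map is a pointed map on $S^q\wedge\Gamma\cong S^{q+2n-1}$, so it has a Bott
degree $d(\tau)\in\Z$ (A3).

\begin{proposition}\label{ind}
For every based $\tau$ we have $\Ind\tau=\pm d(\tau)\,b_q$.
\end{proposition}

\begin{proof}
Addition in the homotopy groups of $GL(\infty;\C)$ is induced by direct sum.
Hence $\Ind$ is a homomorphism
\[
\pi_{q+2n-1}GL(\infty;\C)\to\widetilde K(S^q).
\]
Both groups are infinite cyclic, and $d$ identifies the first with $\Z$. It is
therefore enough to find a based $\tau$ with $\Ind\tau=b_q$.

Take $\beta$ and $T$ from Lemma \ref{one}. After multiplying both by a constant
matrix we may assume $\beta(\gamma_0)=I$. Write $b_q=[\im\Pi]-[\im\Pi_\infty]$,
where $\Pi_\la$ is a continuous family of projection matrices, and put
\[
\rho_\la=\Pi_\la\otimes\beta+(I-\Pi_\la)\otimes I .
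\]
This is a symbol of $\Pi_\la\otimes T+(I-\Pi_\la)\otimes I$. That operator is
onto and has kernel $\im\Pi_\la\otimes\ker T$, so $\Ind\rho=[\im\Pi]$. The map
$\tau_\la=\rho_\la\rho_\infty^{-1}$ is based, and $\Ind\tau=b_q$.
\end{proof}

\subsection{The index bundle of the linearization}

For an integer $s\ge0$ put
\[
X_s=H^{k+s}(\Omega;\R^m),\qquad
Y_s=H^s(\Omega;\R^m)\times\prod_{i=1}^rH^{k+s-k_i-1/2}(\partial\Omega).
\]
By (B1), the operators $A_\la=(\cL_\la,\cB_\la)\colon X_s\to Y_s$, $\la\in S^q$,
form a continuous Fredholm family. By $H_2$, the operator $A_\infty$ is
invertible: its kernel consists of smooth functions, and its closed range
contains all smooth data. So every $A_\la$ has index $0$.

The class $\Ind A$ does not depend on $s$. Indeed, by density we can choose $V$
in \eqref{trans} to consist of smooth data. If this $V$ works in $Y_s$, it works
in $Y_0$, where $\im A_\la+V$ is closed and dense. The spaces $A_\la^{-1}(V)$
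consist of smooth functions, so they are the same in $X_s$ and in $X_0$.

\begin{proposition}\label{red}
For even $q$, the complexification of $\Ind A$ is $\pm d(\sigma)\,b_q$.
\end{proposition}

\begin{proof}
The map $\sigma_\la$ is homogeneous of degree $0$ in $\xi$ and equals $I$ for
$x\notin K$. It therefore defines a continuous map on $\Gamma$. The resulting
family is based if the $x$-component of $\gamma_0$ is at infinity. Identify $\Rb$
radially with a large closed ball $B$, keeping $K$ fixed. Then this family
becomes the restriction of $\sigma$ to $S^q\times\partial(B\times B)$. We can
deform $\partial(B\times B)$ radially to a round sphere without meeting
$K\times\{0\}$. So, by (A3), the Bott degree of the family is $\pm d(\sigma)$. In
view of Proposition \ref{ind}, it remains to identify the complexification of
$\Ind A$ with $\Ind\sigma$.

Take $s=0$ and complexify all spaces. Let $P_\la$ be the leading part of
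$\cL_\la-\cL_\infty$. By $H_3$ its coefficients are supported in $K$, and by
Rellich's theorem $A_\la$ differs from $A_\infty+(P_\la,0)$ by a continuous
family of compact operators. Put $Gv=A_\infty^{-1}(v,0)$. With respect to the
splitting of $Y_0$ into interior and boundary data,
\[
\bigl(A_\infty+(P_\la,0)\bigr)A_\infty^{-1}
=\begin{pmatrix}I+P_\la G&*\\0&I\end{pmatrix}.
\]
Deforming the corner to zero shows that $A$ has the index bundle of the family
$I+P_\la G$ on $L^2(\Omega;\C^m)$. Let $G$ act on $L^2(\R^n;\C^m)$ by first
restricting to $\Omega$, and regard $I+P_\la G$ as an operator on that space.
This only adds the identity of $L^2(\R^n\setminus\Omega;\C^m)$ as a direct
summand. We finish by showing that $I+P_\la G$ has the symbol $\sigma_\la$.

Choose $\chi,\eta\in C_c^\infty(\Omega)$ with $\chi=1$ near $K$ and $\eta=1$ on
the support of $\chi$. Let $P^0$ be $\eta$ times the leading part of
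$\cL_\infty$. Write $\equiv$ for equality modulo compact operators. Then
\[
P_\la\jb D^{-k}\equiv\Op(\sigma_\la-I)\,P^0\jb D^{-k},\qquad
P^0\chi G\equiv\chi\cL_\infty G=\chi .
\]
The first relation is Lemma \ref{op} applied to
$p_\la-p_\infty=(\sigma_\la-I)\eta p_\infty$. The second holds because
$P^0\chi-\chi\cL_\infty$ has order less than $k$ and compactly supported
coefficients. Multiply the first relation on the right by the bounded operator
$\jb D^k\chi G$. We obtain
\[
P_\la G=P_\la\chi G\equiv\Op(\sigma_\la-I)\,P^0\chi G
\equiv\Op(\sigma_\la-I)\,\chi\equiv\Op(\sigma_\la-I).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{C}}

Let $\Ind A$ be $a$ times a generator of $\widetilde{KO}(S^q)\cong\Z$. By
Proposition \ref{red} and (A3), we have $d(\sigma)=\pm a$ if $q\equiv0\bmod8$,
and $d(\sigma)=\pm2a$ if $q\equiv4\bmod8$. In either case the hypothesis says
that $\mathsf m(q/2)$ does not divide $a$. Hence $J(\Ind A)\neq0$ by (A4).

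Fix $s>n/2+2$. By (B2), problem \eqref{bvp} defines a smooth map
$h\colon\R^q\times X_s\to Y_s$ with $Dh_\la(0)=A_\la$. Since $A_\infty$ is
invertible, the set $\Sigma$ where $A_\la$ is not invertible is a compact subset
of $\R^q$. Choose $\theta\in C_c(\R^q)$ equal to $1$ near $\Sigma$, and put
\[
f_\la=A_\la+\theta(\la)(h_\la-A_\la)\quad(\la\in\R^q),\qquad f_\infty=A_\infty .
\]
On a small ball in $X_s$ this is a family of $C^1$-Fredholm maps over $S^q$, with
linearization $A$. By Theorem \ref{A} it has a bifurcation point $\la_*$. The
implicit function theorem gives $\la_*\in\Sigma$, so $f_\la=h_\la$ for $\la$ near
$\la_*$. We thus have solutions $(\la_j,u_j)\to(\la_*,0)$ of \eqref{bvp} in
$\R^q\times X_s$ with $u_j\neq0$.

It remains to improve the convergence. By Sobolev's theorem, $u_j\to0$ in
$C^{k+2}(\bar\Omega)$. Ellipticity is an open condition, so for large $j$ the
linearization of \eqref{bvp} at $(\la_j,u_j)$ is elliptic, and $u_j$ is smooth by
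(B3). Fix an integer $t\ge s$. Since $h_{\la_j}(u_j)=0$, the estimates in (B1)
and (B2) give
\begin{align*}
\|u_j\|_{X_t}&\le C\bigl(\|A_{\la_*}u_j-h_{\la_j}(u_j)\|_{Y_t}
+\|u_j\|_{L^2}\bigr)\\
&\le C'\bigl(|\la_j-\la_*|+\|u_j\|_{C^k}\bigr)\|u_j\|_{X_t}+C\|u_j\|_{L^2}.
\end{align*}
For large $j$ the first term of the last line is absorbed by the left hand side.
Hence $u_j\to0$ in every $X_t$, and so in $C^\infty$. \qed

\section{APPENDIX}

\subsection{A. Topological background}\mbox{}

(A1) The index bundle of a continuous family of Fredholm operators over a compact
space does not depend on the choice of $V$. It is invariant under homotopy, and
hence under continuous compact perturbations. It is additive for direct sums and
compositions, and it vanishes for invertible families \cite{At2,Wa1}. A
continuous map from a compact space to a quotient of a Banach space by a closed
subspace lifts continuously (the Bartle--Graves theorem).

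\smallskip
(A2) \emph{Dold's theorem} \cite{Do}. A fiber map between sphere bundles over a
finite CW-complex is a fiber homotopy equivalence if it is a homotopy equivalence
on every fiber, that is, if it has degree $\pm1$ on every fiber.

\smallskip
(A3) \emph{Bott's theorems} \cite{At1,BS,Sw}. The forms
$\tr(\tau^{-1}d\tau)^{2j-1}$ on $GL(N;\C)$ are closed, and
\[
d(\tau)=\frac{(j-1)!}{(2\pi i)^j(2j-1)!}\int_{S^{2j-1}}\tr(\tau^{-1}d\tau)^{2j-1}
\]
defines an isomorphism $\pi_{2j-1}GL(\infty;\C)\to\Z$. The collapsing map
$S^q\times S^{2n-1}\to S^q\wedge S^{2n-1}$ has degree $\pm1$, so the degree of a
based map is also given, up to sign, by \eqref{deg}. For even $q$ we have
$\widetilde K(S^q)\cong\Z$. If $4\mid q$, then $\widetilde{KO}(S^q)\cong\Z$.
Complexification sends a generator of this group to $\pm b_q$ for
$q\equiv0\bmod8$, and to $\pm2b_q$ for $q\equiv4\bmod8$.

\smallskip
(A4) If $4\mid q$, the order of the cyclic group $J(S^q)$ is a multiple of
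$\mathsf m(q/2)$ \cite{Ad2}. We do not need the fact that equality holds.

\subsection{B. Elliptic boundary value problems}

The pair $(\cL,\cB)$ is \emph{elliptic} if the following conditions hold. The
principal symbol $p(x,\xi)$ is invertible for $x\in\bar\Omega$ and $\xi\ne0$, and
$km=2r$. At each boundary point with inner normal $\nu$, and for each tangent
vector $\xi\ne0$, the solutions of $p(x,\xi+\nu D_t)v=0$ which decay as
$t\to+\infty$ form a space of dimension $r$. The principal symbol of $\cB$,
applied in the same way and evaluated at $t=0$, maps this space isomorphically
onto $\C^r$. These conditions persist under uniformly small changes of the
leading coefficients.

\smallskip
(B1) An elliptic problem with smooth coefficients defines a Fredholm operator
$A\colon X_s\to Y_s$ for every integer $s\ge0$. If $Au$ is smooth, then so is
$u$. Moreover $\|u\|_{X_s}\le C_s(\|Au\|_{Y_s}+\|u\|_{L^2})$. See
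\cite{ADN,WRL}.

\smallskip
(B2) For $t>n/2$, substitution into a smooth function is a smooth map on
$H^t(\Omega)$, also jointly with parameters \cite{Pa}. Together with the trace
theorem, this shows that $h$ is smooth. Moser's inequalities
\cite[Chapter 13]{Ta} state that
\[
\|vw\|_{H^t}\le C\bigl(\|v\|_\infty\|w\|_{H^t}+\|v\|_{H^t}\|w\|_\infty\bigr),
\qquad\|\Phi(\cdot,v)\|_{H^t}\le C\|v\|_{H^t},
\]
the latter for smooth $\Phi$ with $\Phi(x,0)=0$ and for $\|v\|_\infty\le1$. By
Taylor's formula, each component of $h_\la(u)-A_\la u$ is a sum of terms
$\Phi(\la,x,v)v_l$, or the trace of such a sum. Here $v$ is the jet of $u$ of
order $k$ or $k_i$, and $\Phi(\la,x,0)=0$. Consequently
\[
\|h_\la(u)-A_\la u\|_{Y_t}\le C_t\|u\|_{C^k}\|u\|_{X_t}
\]
for $\|u\|_{C^k}\le1$, uniformly for $\la$ in bounded sets.

\smallskip
(B3) If $u\in C^{k+2}(\bar\Omega)$ solves \eqref{bvp} and the linearization at
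$u$ is elliptic, then $u\in C^\infty(\bar\Omega)$. This is the classical
regularity theorem for nonlinear elliptic systems; see \cite{ADN} and
\cite[Chapter 6]{Mo}.

\end{document}
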